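\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\nf}{\mathsf n}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The free-energy fluctuations of a quantum Sherrington--Kirkpatrick spin-glass model throughout its paramagnetic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
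\maketitle

\begin{abstract}
Consider the \textsc{Sherrington--Kirkpatrick} model of $N$ spins with disorder strength $v$ in a transverse field $b$. For $\beta v<1$, \textsc{Leschke}, \textsc{Rothlauf}, \textsc{Ruder}, and \textsc{Spitzer} determined the logarithm of its partition function up to an error $o(N)$. We determine it up to an error $o(1)$, for all independent and identically distributed couplings with a finite fourth moment, in the whole region $\beta v\chi<1$. Here $\beta\chi$ is the susceptibility of a self-consistent single spin. The fluctuations are a linear combination of cycle sums of the couplings and have a Gaussian limit with explicit mean and variance. We also find the limit of the spin-glass susceptibility. The region reaches arbitrarily low temperatures, where the annealed partition function is exponentially too large. It is the whole open paramagnetic phase: the limit law fails for $\beta v\chi=1$, and Gaussian couplings produce spin-glass order for $\beta v\chi>1$.
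\end{abstract}

\tableofcontents

\section{Introduction and definition of the model}

The \textsc{Sherrington--Kirkpatrick} (SK) model in a transverse field is a basic example of a spin glass in which disorder competes with both thermal and quantum fluctuations. Its Hamiltonian on $(\mathbb C^2)^{\otimes N}$ is
\begin{equation}
\boxed{H_N:=-b\sum_{i=1}^N S_i^x-\frac{v}{\sqrt N}\sum_{1\le i<j\le N}g_{ij}S_i^zS_j^z}
\end{equation}
where $S_i^x,S_i^z$ are the \textsc{Pauli} matrices of spin $i$ and $b,v>0$. The couplings $g_{ij}=g_{ji}$, $i<j$, are independent copies of a random variable $g$ with
\[
\EE[g]=0,\qquad \EE[g^2]=1,\qquad \kappa:=\EE[g^4]-3<\infty .
\]
For an inverse temperature $\beta\in{]0,\infty[}$ we put $\theta:=\beta v$, $Z_N:=\Tr\e^{-\beta H_N}$, and $f_N:=-(N\beta)^{-1}\ln Z_N$. For Gaussian $g$ we also consider the annealed free energy $f_N^{\rm ann}:=-(N\beta)^{-1}\ln\EE[Z_N]$.

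For $b=0$ and $\theta<1$, \textsc{Aizenman}, \textsc{Lebowitz}, and \textsc{Ruelle} \cite{ALR} proved that the free energy is asymptotically the annealed one, that there is no spin-glass order, and that $\ln Z_N$ has Gaussian fluctuations of order one. \textsc{Leschke}, \textsc{Rothlauf}, \textsc{Ruder}, and \textsc{Spitzer} \cite{LRRS} extended the first two results to $b>0$, for Gaussian $g$ and $\theta<1$. Their main theorem says that $\EE[f_N]-f_N^{\rm ann}\to0$, and its proof gives the rate $N^{-1/2}$.

The macroscopic free energy exists at all temperatures \cite{Cr} and obeys a \textsc{Parisi} formula \cite{AB,MW1}. Spin-glass order occurs for low temperature and weak field \cite{LMRW}. \textsc{Manai} and \textsc{Warzel} located the transition in a self-overlap-corrected variant of the model \cite{MW2}. For the model itself they bounded the spin-glass susceptibility when $b>4v\tanh(\beta b)$ \cite{MW3}. The classical fluctuation theorem has been reproved and extended many times, see \cite{CN,Ba,BB,CHL,DK}. We are not aware of a published limit law for $b>0$, even for $\theta<1$.

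The aim of this paper is such a law in the whole open paramagnetic phase. Let $\rho$ be the imaginary-time autocorrelation function of a single spin that interacts with itself through $\theta^2\rho/2$, and let $\chi:=\int_0^1\rho(t)\,\dd t$. Our main result, Theorem~\ref{main}, states that for $\theta\chi<1$
\begin{equation}\label{intro}
\ln Z_N=N\Phi+\alpha-\frac{s^2}2+\sum_{n=2}^N\theta^n\,\Tr(\rho^n)\,W_n+o(1)
\end{equation}
in probability. Here $W_n$ is a normalized sum over the cycles of length $n$. The constants $\Phi$, $\alpha$, $s^2$ are single-spin quantities, and the sum in \eqref{intro} is asymptotically centered Gaussian with variance $s^2$. The theorem also gives the limit of $N^{-1}\sum_{i,j}\langle S_i^zS_j^z\rangle^2$. For Gaussian $g$ all moments of $\ln Z_N-N\Phi$ converge. In particular, the main theorem of \cite{LRRS} sharpens to
\[
N\beta\,\big(\EE[f_N]-f_N^{\rm ann}\big)\to s^2/2\qquad(\theta\le1),
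\]
see Corollary~\ref{gauss}.

The line $\theta\chi=1$ is the critical line predicted in the physics literature, see \textsc{Bray} and \textsc{Moore} \cite{BM} and \textsc{Miller} and \textsc{Huse} \cite{MH}. The region $\theta\chi<1$ contains all points with $\theta\le1$ or $b>2v\tanh(\beta b)$, and so covers the regions of both \cite{LRRS} and \cite{MW3}. Theorem~\ref{sharp} shows that it is the whole open paramagnetic phase.

At low temperatures $\EE[Z_N]$ is dominated by atypical couplings, so moments of $Z_N$ cannot give \eqref{intro}. We therefore first show that only paths whose self-overlap is close to $\rho$ contribute (Sections~\ref{one} and~\ref{loc}). We then compare the restricted partition function with the cycle sums (Sections~\ref{res} and~\ref{fluc}). Restricting the self-overlap before taking second moments was done in \cite{MW2}. Cycle sums go back to \cite{ALR}, and their combination with second moments is small-subgraph conditioning \cite{Ja}, used for classical spin glasses in \cite{Ba,BB,DK}.

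\section{The path representation and the self-consistent spin}\label{one}

Let $\TT:=\mathbb R/\mathbb Z$. Let $\nu$ be the law of a path $\sigma:\TT\to\{-1,1\}$ with uniformly distributed initial value, which flips at the points of a \textsc{Poisson} process of rate $\beta b$, conditioned on the number $\nf(\sigma)$ of flips being even.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar products and norms of both $L^2(\TT)$ and $L^2(\TT^2)$. The symmetric kernels form the subspace $\cS\subset L^2(\TT^2)$. Products of kernels are operator products, while \emph{inequalities between kernels are pointwise}. A number is identified with a constant kernel, and a translation-invariant kernel with the even function $C(t):=C(t,0)$.

For $N$ paths $\sigma_i$ and a second family $\sigma_i'$ we put
\[
X_{ij}:=(\sigma_i,\sigma_j),\quad U_N:=\frac1{\sqrt N}\sum_{i<j}g_{ij}X_{ij},\quad Q_N:=\frac1N\sum_i\sigma_i\otimes\sigma_i,\quad R_N:=\frac1N\sum_i\sigma_i\otimes\sigma_i'.
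\]
We call $Q_N$ the self-overlap and $R_N$ the overlap. They satisfy
\begin{equation}\label{cov}
2\sum_{i<j}X_{ij}^2=N^2\|Q_N\|^2-N,\qquad 2\sum_{i<j}X_{ij}X'_{ij}=N^2\|R_N\|^2-N .
\end{equation}
The \textsc{Poisson--Feynman--Kac} formula \cite[App.~B]{LRRS} gives
\begin{equation}
Z_N=(2\cosh\beta b)^N\cZ_N(\cS),\qquad \cZ_N(\mathcal A):=\int_{\{Q_N\in\mathcal A\}}\e^{\theta U_N}\,\dd\nu^N .
\end{equation}
The \textsc{Gibbs} expectation on paths, for one or several replicas, is denoted by $\langle\cdot\rangle$. It satisfies $\langle X_{ij}\rangle=\langle S_i^zS_j^z\rangle$.

For $C\in\cS$ and $h\in L^2(\TT)$ define
\[
\Lambda(C,h):=\ln\int\exp\Big(\frac{\theta^2}2(\sigma,C\sigma)+(h,\sigma)\Big)\dd\nu,\qquad
\phi(C):=\Lambda(C,0)-\frac{\theta^2}4\|C\|^2 .
\]
Let $\Gamma(C,h)$ be the covariance kernel of $\sigma$ under the correspondingly tilted probability measure. It is a continuous function on $\TT^2$. For $h=0$ we write $\Gamma(C)$ for the kernel and $\nu_C$ for the measure. The free kernel $\mu:=\Gamma(0)$ satisfies $\mu\ge1/\cosh\beta b$ and $\int\mu=m:=\tanh(\beta b)/(\beta b)$, see \cite[Sect.~2]{LRRS}. The next lemma is proved in Appendix~\ref{app}.

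\begin{lemma}[Correlation inequalities]\label{corr}
Let $0\le C'\le C$ and $h\ge0$. Then all moments $\int\sigma(t_1)\cdots\sigma(t_n)\,\dd\nu_C$ are non-negative, $\Gamma(C')\le\Gamma(C)$, and
\begin{equation}\label{SL}
0\le\Gamma(C,h)\le\Gamma(C')+\theta^2\,\Gamma(C')\,(C-C')\,\Gamma(C,h).
\end{equation}
\end{lemma}

Consequently the iterates of $\Gamma$, started at $0$, increase to the smallest non-negative solution of
\begin{equation}
\boxed{\rho=\Gamma(\rho)}
\end{equation}
This kernel is translation invariant, continuous, and strictly positive. As an operator it is positive semidefinite with trace $1$. Its largest eigenvalue is $\chi:=\int\rho$, which is simple, with constant eigenfunction. Let $K$ be the covariance operator, on $\cS$, of $\sigma\otimes\sigma$ under $\nu_\rho$. It is of trace class.

\begin{lemma}[Some properties of $\rho$]\label{rho}
\begin{enumerate}
\item At fixed $\beta b$ the function $\theta\mapsto\theta\chi$ is strictly increasing. It equals $1$ at some $\theta_c$, and $1<\theta_c<1/m$, $\theta_c\ge1/(2m)$.
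\item $\int\e^{(h,\sigma)}\dd\nu_\rho\le\e^{\chi\|h\|^2/2}$ for all $h\in L^2(\TT)$.
\item $\|K\|_\op<2\chi^2$. Hence, if $\theta\chi\le1$, there is $r_0>0$ with $\phi(C)<\phi(\rho)$ for $0<\|C-\rho\|<r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The iterates are continuous and non-decreasing in $\theta$. So $\chi$ is non-decreasing and left-continuous.

We show right-continuity where $\theta\chi<1$. Let $\theta'>\theta$ and iterate the map $\Gamma$ belonging to $\theta'$, starting from $\rho$. The iterates increase to a non-negative fixed point. By \eqref{SL} their integrals $x_n$ obey
\[
x_{n+1}(1+\theta^2\chi^2-\theta'^2\chi x_n)\le\chi .
\]
For $\chi<x<1/(\theta^2\chi)$ we have $x(1+\theta^2\chi^2-\theta^2\chi x)>\chi$. If $\theta'$ is close to $\theta$, induction therefore gives $x_n\le x$ for all $n$. This proves right-continuity and, as $\chi\ge m$, the existence of $\theta_c$.

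Clearly $\chi<1$. Also $\chi>m$, because $\rho\ge\Gamma(\min\mu)$ and $\int\Gamma(x)$ is strictly increasing in the constant $x$. Finally, \eqref{SL} with $C'=0$ gives $\chi\le m+\theta^2m\chi^2$, so $\chi\le2m$ at $\theta_c$.

(b) Since the moments are non-negative, we may replace $h$ by $|h|$. The function $x\mapsto\Lambda(\rho,x|h|)$ has derivative zero at $0$. By \eqref{SL} with $C'=C=\rho$ its second derivative is at most $\chi\|h\|^2$ for $x\ge0$.

(c) For $Y\ge0$, differentiate the inequalities of Lemma~\ref{corr} with $C'=\rho$, $C=\rho+xY$, $h=0$ at $x=0$. This gives $0\le KY\le2\rho Y\rho$. So $\|K\|_\op=(Y,KY)$ for some unit vector $Y\ge0$, and this number is at most $2\chi^2$. Equality would force $Y=1$ and $K1=2\chi^2$. But $K1$ is continuous and vanishes on the diagonal. The last claim follows because $\phi$ has zero gradient and Hessian $\frac{\theta^2}2(\frac{\theta^2}2K-1)$ at $\rho$.
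\end{proof}

The maximum of $\phi$ at $\rho$ need not be global. The following functional has a global maximum there. Throughout, $z$ is a standard Gaussian variable.

\begin{lemma}[A replica-symmetric variational problem]\label{var}
Let $\theta\chi\le1$ and let $\mathcal C$ be the set of translation-invariant $C\ge0$ with $\int C\le1/\theta$. On $\mathcal C\times[0,\infty[$ the functional
\[
\mathcal V(C,q):=\EE\big[\Lambda(C,\theta\sqrt q\,z)\big]-\frac{\theta^2}4\|C\|^2-\frac\theta2\,q
\]
has the unique maximizer $(\rho,0)$, with value $\phi(\rho)$.
\end{lemma}

\begin{proof}
The functional is coercive and weakly sequentially upper semicontinuous, and $\mathcal C$ is closed and convex. So a maximizer $(C,q)$ exists. Put $\bar\Gamma:=\EE[\Gamma(C,\theta\sqrt q\,z)]\ge0$. Let $\bar q$ be the $z$-average of the squared magnetization in the field $\theta\sqrt q\,z$. It is positive exactly if $q>0$.

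The $q$-derivative of $\mathcal V$ is $\frac{\theta^2}2(\int\bar\Gamma-1/\theta)$. Hence $\bar\Gamma\in\mathcal C$, and $\int\bar\Gamma=1/\theta$ if $q>0$. The $C$-gradient is $\frac{\theta^2}2(\bar\Gamma+\bar q-C)$. Varying $C$ towards $\bar\Gamma$ yields
\[
\|\bar\Gamma-C\|^2+\bar q\int(\bar\Gamma-C)\le0 .
\]
The second term is non-negative, so $C=\bar\Gamma$. In particular $C$ is continuous and $C(0)=1-\bar q$.

Put $C':=\min\{C,\rho\}$ and $D:=C-C'$. Then $\Gamma(C')\le\rho$. Since $\Gamma(C,h)=\Gamma(C,-h)$, averaging \eqref{SL} over $z$ gives $C\le\rho+\theta^2\rho DC$, and so
\[
D\le\theta^2\rho DC .
\]
The integral of the right-hand side is $\theta^2\chi\int C\int D\le\int D$. Thus the two continuous functions coincide. If $D\ne0$, the right-hand side is positive at $t=0$, whereas $D(0)=0$. Therefore $C\le\rho$.

If $q>0$, then $\int C=1/\theta\ge\chi$ forces $C=\rho$, which contradicts $C(0)<1$. So $q=0$ and $C=\Gamma(C)$. Minimality of $\rho$ gives $C=\rho$.
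\end{proof}

\section{The self-overlap in the macroscopic limit}\label{loc}

In this section we show that self-overlaps away from $\rho$ are exponentially negligible. We need some preparations.

For every $A>0$ there is a compact $\cK\subset\cS$ with
\begin{equation}\label{tight}
\nu^N\{Q_N\notin\cK\}\le\e^{-AN}\qquad\text{for all }N .
\end{equation}
Indeed, $\|\sigma(\cdot+u)-\sigma\|^2\le4|u|\nf(\sigma)$. By the \textsc{Kolmogorov--Riesz} theorem, the self-overlaps with $\sum_i\nf(\sigma_i)\le LN$ therefore lie in a compact set independent of $N$. Now use $\int\e^{\nf}\dd\nu<\infty$ and take $L$ large.

The unrestricted path integrals below are at least $\e^{-cN}$, by the \textsc{Jensen} inequality and $\int U_N\dd\nu^N=0$. For Gaussian couplings and large $A$, a first-moment bound thus shows that $\{Q_N\notin\cK\}$ is exponentially negligible in them. We also use freely that $N^{-1}$ times the logarithm of any restricted integral is within $O(N^{-1/2})$ of its mean, by Gaussian concentration.

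Given an axis $r\in\TT$, split a path into $\sigma^\pm(t):=\sigma(r\pm t)$, $0<t<1/2$. We write $C=[A,A',B]$ if
\[
(\sigma,C\sigma)=(\sigma^+,A\sigma^+)+(\sigma^-,A'\sigma^-)+2(\sigma^+,B\sigma^-),
\]
with $B(t,s)=C(r+t,r-s)$. We call $C$ \emph{reflection positive} if $B$ is symmetric and positive semidefinite for every axis. Such a kernel is translation invariant. Indeed, the symmetry says that for almost every $d$ the function $u\mapsto C(u+d,u)$ is invariant under almost all small shifts.

An example is $\Theta(t):=\int_{-1}^1\e^{\omega(t-1/2)}\dd\omega$, $0\le t\le1$. It has the form $[\Theta_0,\Theta_0,\Theta_1]$, and $\Theta_1$ is strictly positive definite because the \textsc{Laplace} transform is injective.

The next lemma is the standard reflection inequality \cite{FILS}. Its combination with a polar decomposition, used below, is due to \textsc{Kennedy}, \textsc{Lieb}, and \textsc{Shastry} \cite{KLS}.

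\begin{lemma}[Reflection inequality]\label{refl}
For fixed couplings and $\vartheta>0$ let $I(C):=\int\e^{\vartheta U_N+(C,Q_N)}\dd\nu^N$. If $TT^*$ and $T'T'^*$ are \textsc{Hilbert--Schmidt} operators, then
\[
I([A,A',TT'^*])^2\le I([A,A,TT^*])\;I([A',A',T'T'^*]).
\]
If $C$ is reflection positive, the weight in $I(C)$ gives a non-negative integral to $f(\sigma^+)f(\sigma^-)$ for every bounded real $f$.
\end{lemma}

\begin{proof}
Given the spins at times $r$ and $r+1/2$, the two halves are independent and identically distributed under $\nu^N$. The energy $U_N$ is a sum of the same function of $\sigma^+$ and of $\sigma^-$. The only term coupling the halves is $\exp\big(\frac2N\sum_i(T^*\sigma_i^+,T'^*\sigma_i^-)\big)$. Expanding it writes $I$ as a scalar product of two tensor-valued functions of the conditioned spins. The \textsc{Schwarz} inequality gives the first claim. In the second claim the two functions coincide.
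\end{proof}

Let $J$ be the symmetric matrix with entries $g_{ij}/\sqrt N$ and zero diagonal. Let $p_{-1}=0$, $p_0=1$, and $p_{n+1}(\lambda)=\lambda p_n(\lambda)-p_{n-1}(\lambda)$ be the \textsc{Chebyshev} polynomials. On $[-2,2]$ they satisfy $|p_n|\le n+1$.

\begin{lemma}[A recursion from integration by parts]\label{SD}
Let $g$ be Gaussian and let $\langle\cdot\rangle$ belong to the weight $\e^{\vartheta U_N+N(Y,Q_N)}$ with $Y\in\cS$. For a unit vector $e\in L^2(\TT)$ and a continuous $f:\cS\to[0,1]$ put $y_i:=(e,\sigma_i)$ and $a_{n,N}:=N^{-1}\EE\langle f(Q_N)\,y\cdot p_n(J)y\rangle$. Then $|a_{n,N}|\le(n+1)a_{0,N}+o(1)$, and for every $x\in\mathbb R$
\[
|a_{n+1,N}-\vartheta x\,a_{n,N}|\le\vartheta(n+1)\,\EE\big\langle f(Q_N)\big(\|Q_Ne-xe\|+\|R_N^*e\|\big)\big\rangle+o(1).
\]
\end{lemma}

\begin{proof}
We use that $\|J\|_\op\to2$ and that $N^{-1}\Tr J^l$ tends to the $l$-th moment of the semicircle law $\mu_{\rm sc}$, both in every $L^p$. Since $|y|^2\le N$, this gives the first claim.

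Put $u:=p_n(J)y$ and integrate by parts in $N^{-1}\sum_{i\ne j}\EE[J_{ij}\langle f\,y_iu_j\rangle]$. The derivative of $(J^ly)_j$ with respect to $J_{ij}=J_{ji}$ is
\[
\sum_{k<l}\big[(J^k)_{jj}(J^{l-1-k}y)_i+(J^k)_{ji}(J^{l-1-k}y)_j\big].
\]
The second kind of terms and the missing terms with $i=j$ contribute $O(1/N)$. The first kind produces $a_{n-1,N}+o(1)$, because
\[
\int\frac{p_n(\lambda)-p_n(\lambda')}{\lambda-\lambda'}\,\mu_{\rm sc}(\dd\lambda')=p_{n-1}(\lambda).
\]
The remaining term comes from differentiating the \textsc{Gibbs} weight. Therefore
\[
a_{n+1,N}=\vartheta\,\EE\Big\langle f\,\Big(Q_Ne,\frac1N\sum_ju_j\sigma_j\Big)-f\,\Big(R_N^*e,\frac1N\sum_ju_j\sigma_j'\Big)\Big\rangle+o(1).
\]
Both averages over $j$ have norm at most $\|p_n(J)\|_\op$, and $(e,\sum_ju_j\sigma_j)=y\cdot u$. The second claim follows.
\end{proof}

\begin{theorem}[Localization of the self-overlap]\label{local}
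Let $\theta\chi\le1$, $\delta>0$, and $\cB:=\{C\in\cS:\|C-\rho\|<\delta\}$. Then
\[
\limsup_{N\to\infty}N^{-1}\EE[\ln\cZ_N(\cB^c)]<\phi(\rho).
\]
Consequently there is $c>0$ such that $\cZ_N(\cB^c)\le\e^{N(\phi(\rho)-c)}$ with probability tending to $1$.
\end{theorem}

\begin{proof}
The $k$-th derivative of $\ln\cZ_N(\cB^c)$ in one coupling is $O(N^{-k/2})$. So its variance is $O(N)$ by the \textsc{Efron--Stein} inequality, which gives the last sentence. Replacing the couplings one by one by Gaussian ones changes its mean by $O(\sqrt N)$, as in \cite{CH,Cr}. We may therefore take $g$ Gaussian. Suppose that the claim fails along a subsequence.

\emph{Step 1: Partial annealing.} For $\epsilon\in\{\theta^2/j:j\ge2\}$ let $\vartheta^2:=\theta^2-\epsilon$ and
\[
G_N(C):=\frac1N\EE\ln\int\exp\Big(\vartheta U_N+\frac\epsilon2N(C,Q_N)\Big)\dd\nu^N .
\]
These functions are uniformly \textsc{Lipschitz} continuous. Along a further subsequence they converge, for all $C$ and $\epsilon$, to a limit $G(C)$. Put $F(C):=G(C)-\epsilon\|C\|^2/4$.

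By \eqref{tight}, on a bounded set $|G(C)-G(C')|\le\frac\epsilon2\max_{D\in\cK}|(C-C',D)|$ for a suitable compact $\cK$. So $G$ is weakly sequentially continuous. Hence the set $\cM$ of maximizers of the coercive function $F$ is non-empty. It is compact in norm, because weak convergence within $\cM$ forces convergence of the norms.

In distribution, $\theta U_N$ equals $\vartheta U_N+\sqrt\epsilon\,U_N'$ with an independent copy $U_N'$. By the \textsc{Jensen} inequality and \eqref{cov}, averaging over $U_N'$ costs at most the factor $\exp(\epsilon N\|Q_N\|^2/4)$ under the integral. If $\|Q_N-C\|\le\eta$, then $\|Q_N\|^2\le2(C,Q_N)-\|C\|^2+\eta^2$. Cover $\cK\setminus\cB$ by finitely many such balls and let $\eta\downarrow0$. For $A$ large in \eqref{tight}, our assumption then yields some $C\in\cK\setminus\cB$ with
\begin{equation}\label{bad}
F(C)\ge\phi(\rho),\qquad C\ne\rho .
\end{equation}

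\emph{Step 2: A replica-symmetric bound.} Let $C\in\cM$ and let $\langle\cdot\rangle$ belong to the weight in $G_N(C)$. Maximality gives $G(C+Y)\le G(C)+\frac\epsilon2(C,Y)+\frac\epsilon4\|Y\|^2$. By the exponential \textsc{Chebyshev} inequality, the half-space $(Y,Q_N-C)>\frac34\|Y\|^2$ thus has \textsc{Gibbs} weight at most $\exp(-N\epsilon\|Y\|^2/8+o(N))$, with probability tending to $1$. Finitely many such half-spaces cover $\cK$ outside any ball around $C$. Therefore
\begin{equation}\label{conc}
\EE\langle\|Q_N-C\|\rangle\to0 .
\end{equation}
In particular, the integral in $G_N(C)$ may be restricted to $\|Q_N-C\|\le\eta$ without changing the limit.

On this set we use \textsc{Guerra}'s interpolation \cite{Gu}. Let $q\ge0$, let $z_i$ be independent standard Gaussians, and replace $U_N$ by $\sqrt t\,U_N+\sqrt{(1-t)q}\sum_iz_i(1,\sigma_i)$. By \eqref{cov} the $t$-derivative of the resulting pressure is
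\[
\frac{\vartheta^2}4\EE\big\langle\|Q_N-q\|^2-\|R_N-q\|^2\big\rangle_t\le\frac{\vartheta^2}4\|C-q\|^2+O(\eta).
\]
At $t=0$ insert the factor $\exp\big(\frac{\vartheta^2}2N(C-q,Q_N-C)\big)=\e^{NO(\eta)}$ and drop the restriction. The integral factorizes, and $\eta\downarrow0$ gives
\begin{equation}\label{RS}
F(C)\le\EE\big[\Lambda(C-\vartheta^2q/\theta^2,\vartheta\sqrt q\,z)\big]-\frac{\theta^2}4\|C\|^2+\frac{\vartheta^2}4q^2\qquad(C\in\cM,\ q\ge0).
\end{equation}
For $q=0$ this reads $F(C)\le\phi(C)$. Together with \eqref{bad} it shows that $\cM':=\cM\setminus\{\rho\}$ is non-empty. By Lemma~\ref{rho}(c), $\cM'$ has distance at least $r_0$ from $\rho$. In particular it is compact.

\emph{Step 3: The set $\cM'$ contains a reflection positive kernel.} For $C=[A,A',B]$ at the axis $r$ put $C_r:=[A,A,|B^*|]$. Then $C_{r+1/2}=[A',A',|B|]$ and $\|C_r\|^2+\|C_{r+1/2}\|^2=2\|C\|^2$. Lemma~\ref{refl} and the polar decomposition of $B$ give
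\[
2F(C)\le F(C_r)+F(C_{r+1/2}).
\]
So $C\in\cM$ implies $C_r\in\cM$ for all $r$.

The curve $r\mapsto C_r$ is continuous, since $\||B|-|B'|\|\le\sqrt2\,\|B-B'\|$ in the \textsc{Hilbert--Schmidt} norm \cite{AY}. It is therefore either constantly $\rho$ or contained in $\cM'$. In the first case $C$ agrees with $\rho$ on the square of every half-circle, so $C=\rho$. Hence $C\mapsto C_r$ preserves $\cM'$.

Choose $C\in\cM'$ that maximizes $(\Theta,C)$. With the singular-value decomposition $B=\sum_js_j\,e_j\otimes e_j'$, $s_j>0$, we get
\[
0\ge(\Theta,C_r+C_{r+1/2}-2C)=2\sum_js_j\big(e_j-e_j',\Theta_1(e_j-e_j')\big).
\]
Thus $e_j=e_j'$ for all $j$. As the axis was arbitrary, $C$ is reflection positive.

\emph{Step 4: A spectral constraint.} We claim that this kernel satisfies
\begin{equation}\label{spec}
C\ge\Big(\int C-\frac1\vartheta\Big)_+ .
\end{equation}
Its \textsc{Gibbs} measure is translation invariant. For $u\in\mathbb R^N$ let $\psi_u(t):=\langle(u\cdot\sigma(0))(u\cdot\sigma(t))\rangle$. By Lemma~\ref{refl} the kernel $\psi_u(t+s)$ is positive semidefinite on ${]0,1/2[}^2$. \textsc{Widder}'s theorem \cite[Ch.~VI, Thm.~21]{Wi} says that such a continuous function is the \textsc{Laplace} transform of a unique positive measure on $\mathbb R$. Since $\psi_u(t)=\psi_u(1-t)$, we obtain a positive measure $m_u$ on $[0,\infty[$ with
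\[
\psi_u(t)=\int\frac{\cosh\omega(t-1/2)}{\cosh(\omega/2)}\,m_u(\dd\omega),\qquad0\le t\le1 .
\]
For an integer $k\ge1$ let $e(t):=\sqrt2\cos2\pi kt$ and $y_i:=(e,\sigma_i)$. Then
\[
\langle(u\cdot y)^2\rangle=\int w_k\,\dd m_u,\qquad w_k(\omega):=\frac{2\omega\tanh(\omega/2)}{\omega^2+4\pi^2k^2}.
\]
Different spins almost surely flip at different times. By translation invariance and dominated convergence,
\begin{equation}\label{sum}
\int\omega\tanh(\omega/2)\,\dd m_u=\lim_{t\downarrow0}\frac1{2t}\big\langle(u\cdot(\sigma(t)-\sigma(0)))^2\big\rangle=2\sum_iu_i^2\langle\nf(\sigma_i)\rangle .
\end{equation}
So, as a quadratic form, the matrix $\langle y_iy_j\rangle$ is at most the diagonal matrix with entries $\langle\nf(\sigma_i)\rangle$. Two uses of the \textsc{Jensen} inequality give $\EE\langle\sum_i\nf(\sigma_i)\rangle\le\EE\ln\langle\e^{\sum_i\nf(\sigma_i)}\rangle=O(N)$. The matrix $\langle X_{ij}\rangle$ is positive semidefinite with unit diagonal. Hence
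\begin{equation}\label{nocond}
\EE\langle\|R_N^*e\|^2\rangle=N^{-2}\,\EE\sum_{i,j}\langle y_iy_j\rangle\langle X_{ij}\rangle=O(1/N).
\end{equation}

Let $(\lambda_j,u_j)$ be orthonormal eigenpairs of $J$. The probability measures $\EE[N^{-1}\sum_j\delta_{\lambda_j}\otimes m_{u_j}]$ are tight by \eqref{sum}. Let $M$ be a limit point, necessarily supported in $[-2,2]\times[0,\infty[$. By \eqref{conc},
\begin{equation}\label{repC}
C(t)=\int\frac{\cosh\omega(t-1/2)}{\cosh(\omega/2)}\,\dd M .
\end{equation}
Put $a_n(k):=\int p_n(\lambda)w_k(\omega)\,\dd M$. For integer $k\ge1$ we have $Ce=a_0(k)e$. Lemma~\ref{SD} with $f=1$ and $x=a_0(k)$, together with \eqref{conc} and \eqref{nocond}, gives
\begin{equation}\label{rec}
a_n(k)=\vartheta^na_0(k)^{n+1}.
\end{equation}
Both sides are holomorphic for $\operatorname{Re}k>0$ and bounded on each half-plane $\operatorname{Re}k\ge\eta>0$. A bounded holomorphic function on such a half-plane that vanishes at all large integers is zero, by the \textsc{Blaschke} condition. So \eqref{rec} holds for all real $k>0$.

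For such $k$ we have $|a_n(k)|\le(n+1)a_0(k)$. Letting $n\to\infty$ gives $a_0(k)\le1/\vartheta$. Letting $k\downarrow0$ then gives $\int C-M\{\omega=0\}\le1/\vartheta$. Since $C\ge M\{\omega=0\}$ by \eqref{repC}, the claim \eqref{spec} follows.

\emph{Step 5: Conclusion.} Denote the kernel just found by $C^\epsilon$ and the right-hand side of \eqref{spec} by $q^\epsilon$. By \eqref{repC} the functions $C^\epsilon$ are convex on $[0,1]$ with values in $[0,1]$. So along a sequence $\epsilon\downarrow0$ they converge in norm to some $C$, and $q^\epsilon\to q$. We have
\[
C-q\in\mathcal C,\qquad q\int(C-q)=q/\theta,\qquad \|C-\rho\|\ge r_0 .
\]
The right-hand side of \eqref{RS} at $(C^\epsilon,q^\epsilon)$ is at least $\phi(\rho)$ by \eqref{bad}. It converges to $\mathcal V(C-q,q)$. Lemma~\ref{var} now forces $q=0$ and $C=\rho$, a contradiction.
\end{proof}

\section{The restricted partition function and the cycle sums}\label{res}

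We define the cycle sums
\[
W_2:=\frac1{2N}\sum_{i<j}(g_{ij}^2-1),\qquad W_n:=\frac1{2nN^{n/2}}\sum_{i_1,\dots,i_n\text{ distinct}}g_{i_1i_2}g_{i_2i_3}\cdots g_{i_ni_1}\quad(n\ge3).
\]
They are centered and orthogonal. Their variances are bounded by, and converge to, $\tau_2:=(\kappa+2)/8$ and $\tau_n:=1/(2n)$. With $c_n:=\theta^n\Tr\rho^n$ and the eigenvalues $\rho_k$ of $\rho$, the constants in \eqref{intro} are
\begin{align}
\Phi&:=\ln(2\cosh\beta b)+\phi(\rho),\\
\alpha&:=-\frac{\theta^2}4-\frac12\ln\det\Big(1-\frac{\theta^2}2K\Big)+\frac{\kappa\theta^4}{48}\iint(\sigma,\sigma')^4\,\dd\nu_\rho\,\dd\nu_\rho,\\
s^2&:=\sum_{n\ge2}\tau_nc_n^2=-\frac12\sum_{k,l}\ln(1-\theta^2\rho_k\rho_l)-\frac{\theta^2}2+\frac\kappa8c_2^2 .\label{s2}
\end{align}
We also put
\[
\chi_{\rm SG}:=\sum_{n\ge1}\theta^{2n-2}(\Tr\rho^n)^2=\sum_{k,l}\frac{\rho_k\rho_l}{1-\theta^2\rho_k\rho_l}.
\]
The series for $s^2$ and $\chi_{\rm SG}$ converge exactly if $\theta\chi<1$.

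If $g$ is not Gaussian we truncate it. Choose $\delta_N\downarrow0$ with $\delta_N\sqrt N\to\infty$ and $\delta_N^{-4}\EE[g^4;|g|>\delta_N\sqrt N]\to0$. Let $\hat g$ equal $g$ if $|g|\le\delta_N\sqrt N$ and $0$ otherwise. For Gaussian $g$ put $\hat g:=g$. With probability tending to $1$ no coupling is changed. Moreover, $\EE[\hat g^k]=\EE[g^k]+o(N^{(k-4)/2})$ for $k\le4$, and $\EE|\hat g|^5=o(\sqrt N)$. With $\kappa_3:=\EE[g^3]$, \textsc{Taylor} expansion gives, uniformly for bounded $x$,
\begin{equation}\label{cum}
\ln\EE\big[\e^{x\hat g/\sqrt N}\big]=\frac{x^2}{2N}+\frac{\kappa_3x^3}{6N^{3/2}}+\frac{\kappa x^4}{24N^2}+o(N^{-2}).
\end{equation}

Let $\hat\cZ_N$ be $\cZ_N(\cB)$ with the couplings $\hat g_{ij}$, let $\langle\cdot\rangle_\cB$ be its \textsc{Gibbs} expectation, and put
\[
L_N:=\hat\cZ_N/\EE[\hat\cZ_N],\qquad \hat S_N:=N^{-1}\sum_{i,j}\langle X_{ij}\rangle_\cB^2=\langle N\|R_N\|^2\rangle_\cB .
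\]
The \emph{planted law} of couplings and paths is defined by $\EE^*[\,\cdot\,]:=\EE[L_N\langle\cdot\rangle_\cB]$. Part (a) of the next lemma is a \textsc{Laplace} approximation of the kind studied by \textsc{Bolthausen} \cite{Bo}.

\begin{lemma}[The first two moments]\label{mom}
Let $\theta\chi\le1$ and let the radius $\delta$ of $\cB$ be small enough.
\begin{enumerate}
\item $\ln\EE[\hat\cZ_N]=N\phi(\rho)+\alpha+o(1)$. The planted law of the paths has a uniformly integrable density with respect to $\nu_\rho^N$.
\item If $\theta\chi<1$, then $\EE[L_N^2]\to\e^{s^2}$ and $\EE[L_N^2\hat S_N]\to\e^{s^2}\chi_{\rm SG}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Xi:=\sqrt N(Q_N-\rho)$ and $V:=\sqrt NR_N$. By \eqref{cov} and \eqref{cum},
\begin{align}
\EE[\hat\cZ_N]&=\e^{N\phi(\rho)-\theta^2/4}\int_{Q_N\in\cB}\exp\Big(\frac{\theta^2}4\|\Xi\|^2+T_N\Big)\dd\nu_\rho^N,\label{m1}\\
\EE[\hat\cZ_N^2]&=\e^{2N\phi(\rho)-\theta^2}\int_{Q_N,Q_N'\in\cB}\exp\Big(\frac{\theta^2}4\big(\|\Xi\|^2+\|\Xi'\|^2+2\|V\|^2\big)+T_N'\Big)\dd\nu_\rho^{2N}.\label{m2}
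\end{align}
Up to a uniform $o(1)$, the term $T_N$ is the sum over $i<j$ of the cubic and quartic terms of \eqref{cum} at $x=\theta X_{ij}$. The term $T_N'$ is the same sum at $x=\theta(X_{ij}+X_{ij}')$.

We use \textsc{Bousquet}'s inequality \cite{Bou} in the following form. Let $\xi_i$ be independent, identically distributed, centered vectors in a \textsc{Hilbert} space, with $\|\xi_i\|\le L$ and covariance operator of norm $\varsigma^2$. Then $S:=N^{-1/2}\|\sum_{i\le N}\xi_i\|$ satisfies
\[
\PP\{S\ge L+t\}\le\exp\Big(-\frac{t^2}{2\varsigma^2+(4L^2+Lt)/\sqrt N}\Big).
\]
As $S\le L\sqrt N$, the variable $S$ has Gaussian tails uniformly in $N$. Moreover, if $c\varsigma^2<1$, there is $\delta_1>0$ with
\begin{equation}\label{UI}
\sup_N\EE\big[\e^{cS^2/2};\,S\le\delta_1\sqrt N\big]<\infty .
\end{equation}

\emph{The cubic and quartic terms.} Let $\eta_i$ stand for $\sigma_i$ or for the pair $(\sigma_i,\sigma_i')$. The cubic term is a constant times $N^{-1/2}(S^2-\|\eta_1\|^6)$, where $S$ is built from the centered vectors $\xi_i=\eta_i^{\otimes3}$. So it tends to $0$, and all its exponential moments are bounded, since $S^2/\sqrt N\le LS$. The quartic term is bounded and obeys the law of large numbers. By the symmetry $\sigma\to-\sigma$, in probability
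\[
T_N\to T:=\frac{\kappa\theta^4}{48}\iint(\sigma,\sigma')^4\dd\nu_\rho\dd\nu_\rho,\qquad T_N'\to2T+\frac\kappa8c_2^2 .
\]

\emph{The Gaussian limit.} By the central limit theorem in \textsc{Hilbert} space, $(\Xi,\Xi',V)$ converges in law to a centered Gaussian vector with covariance $K\oplus K\oplus(\rho\otimes\rho)$. The cross-covariances vanish by the same symmetry. For the limit vector,
\[
\EE\,\e^{\theta^2\|\Xi\|^2/4}=\det(1-\theta^2K/2)^{-1/2},\qquad\EE\,\e^{\theta^2\|V\|^2/2}=\prod_{k,l}(1-\theta^2\rho_k\rho_l)^{-1/2}.
\]
An additional factor $\|V\|^2$ multiplies the second expectation by $\chi_{\rm SG}$. In view of \eqref{s2}, all claims follow once the restricted exponentials of the quadratic terms in \eqref{m1} and \eqref{m2} are bounded in $L^p$ for some $p>1$. The factors $\e^{T_N}$, $\e^{T_N'}$, $\|V\|^2$ are then handled by the \textsc{H\"older} inequality. For \eqref{m1} the bound is \eqref{UI} together with Lemma~\ref{rho}(c).

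\emph{Integrability in \eqref{m2}.} Choose $p>1$ and $c'$ with $p\theta^2<c'<\chi^{-2}$. Put $S^2:=\|\Xi\|^2+\|\Xi'\|^2+2\|V\|^2$. The corresponding covariance has norm $2\chi^2$. So \eqref{UI} with $c=p\theta^2/2$ covers a region $S\le\delta_1\sqrt N$, where $\delta_1$ does not depend on $\delta$.

For the rest choose $\eta>0$ with $1-6\eta/\delta_1^2\ge p\theta^2/c'$. Choose an orthogonal projection $\Pi$ of finite rank $d$ with $\Tr(1-\Pi)\rho\le\eta$. Take $\delta$ so small that $\delta^2\le\eta$, $\sqrt d\,\delta\le\eta$, and $c'\chi(\chi+\delta)<1$. For $Q_N,Q_N'\in\cB$ we have
\[
\|R_N(1-\Pi)\|^2\le\Tr(1-\Pi)Q_N'=1-\Tr\Pi Q_N'\le2\eta,
\]
and hence $S^2\le2\|V\Pi\|^2+6\eta N$. If $S>\delta_1\sqrt N$, it follows that $p\theta^2S^2/4\le c'\|V\Pi\|^2/2$.

Fix $\sigma$ with $Q_N\in\cB$. Let $e_1,\dots,e_d$ be an orthonormal basis of the range of $\Pi$. Let $\zeta^1,\dots,\zeta^d\in\mathbb R^N$ be independent centered Gaussian vectors with covariance matrix $(c'X_{ij}/N)$. By Lemma~\ref{rho}(b),
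\[
\int\e^{c'\|V\Pi\|^2/2}\dd\nu_\rho^N(\sigma')=\EE_\zeta\int\e^{\sum_{i,k}\zeta_i^k(e_k,\sigma_i')}\dd\nu_\rho^N(\sigma')\le\EE_\zeta\,\e^{\chi\sum_k|\zeta^k|^2/2}=\det(1-c'\chi Q_N)^{-d/2}.
\]
This is bounded uniformly, because $\Tr Q_N=1$ and $\|Q_N\|_\op\le\chi+\delta$.
\end{proof}

Let $P^{(0)}$ be the unit matrix. For $n\ge1$ let $P^{(n)}_{ij}$ be the sum of $N^{-n/2}\prod g_{kl}$ over all self-avoiding paths with $n$ edges from $i$ to $j$.

\begin{lemma}[Cycle sums and path sums]\label{cyc}
Let $\theta\chi\le1$ and fix $\ell$.
\begin{enumerate}
\item Under $\PP$, the variables $W_2,\dots,W_\ell$ converge in law to independent centered Gaussians with variances $\tau_n$. Moreover, $N^{-1}\Tr P^{(n)}P^{(n')}\to\delta_{nn'}$ in probability.
\item Under the planted law, with the couplings $\hat g_{ij}$, the same holds for $W_n-\tau_nc_n$, $2\le n\le\ell$. Moreover, $N^{-1}\sum_{i,j}X_{ij}P^{(n)}_{ij}\to\theta^n\Tr\rho^{n+1}$ in $L^1$.
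\end{enumerate}
\end{lemma}

\begin{proof}
(a) Approximating $g$ in $L^4$ by a bounded standardized variable changes $W_n$ in $L^2$ by a uniformly small amount. So for the first claim let $g$ be bounded, and regard $W_2$ as a sum over $2$-cycles. A mixed moment is $N^{-l/2}$ times a sum over tuples of cycles of total length $l$. A tuple contributes only if each edge of each cycle lies on another cycle. Then it has at most $l/2$ vertices, with equality only if every vertex lies on exactly two cycles. In that case the cycles coincide in pairs, which gives the \textsc{Wick} formula.

The mean of $N^{-1}\Tr P^{(n)}P^{(n')}$ tends to $\delta_{nn'}$. Its variance is $N^{-2-n-n'}$ times a sum over four paths that form a connected graph in which each edge is used between two and four times. Such a graph has at most $n+n'+1$ vertices, so the variance is $O(1/N)$.

(b) Given the paths, the planted couplings $g_{ij}^*$ are independent, with the law of $\hat g$ tilted by $\exp(\theta X_{ij}\hat g/\sqrt N)$. Uniformly in the paths, their conditional moments are
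\[
b_{ij}:=\EE^*[g_{ij}^*\mid\sigma]=\frac{\theta X_{ij}}{\sqrt N}+O(1/N),\qquad
\EE^*[g_{ij}^{*2}\mid\sigma]=1+\frac{\kappa_3\theta X_{ij}}{\sqrt N}+\frac{(\kappa+2)\theta^2X_{ij}^2}{2N}+o(1/N).
\]
The tilted laws converge uniformly to the law of $g$, together with their fourth moments. So we can couple them independently, edge by edge, to unplanted $g_{ij}$ such that $g^*_{ij}-g_{ij}\to0$ in $L^4$, uniformly. By Lemma~\ref{mom}(a), under the planted law $Q_N\to\rho$ in probability and $\sum_{i<j}X_{ij}=\frac12(\|\sum_i\sigma_i\|^2-N)$ is of order $N$.

The difference $W_2(g^*)-W_2(g)$ thus has conditional variance $o(1)$ and conditional mean $\tau_2c_2+o(1)$ in probability.

For $n\ge3$ write $g_{ij}^*=\tilde g_{ij}+b_{ij}$ and expand. By orthogonality of distinct monomials, $W_n(\tilde g)-W_n(g)\to0$ in $L^2$. The terms with only $b$'s give $\theta^n\Tr Q_N^n/(2n)+o(1)$, which tends to $\tau_nc_n$. In a mixed term with $k$ factors $b$, the remaining edges form $l\ge1$ disjoint paths on $n-k+l$ vertices. There are $O(N^{n-k+l})$ such monomials, each with a coefficient $O(N^{-n/2-k/2+k-l})$. So their conditional second moment is $O(N^{-l})$. This proves the first claim.

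The sum in the second claim is a sum over cycles of length $n+1$ in which one edge carries $X_{ij}/\sqrt N$. The same count shows that it equals $\theta^n\Tr Q_N^{n+1}+o(1)$ in $L^2$.
\end{proof}

\section{The free energy and its fluctuations in the paramagnetic phase}\label{fluc}

We can now prove the main result.

\begin{theorem}[The partition function up to a factor $1+o(1)$]\label{main}
Let $\beta v\chi<1$. Then the following limits hold in probability.
\begin{enumerate}
\item We have
\[
\ln Z_N-N\Phi-\alpha+\frac{s^2}2-\sum_{n=2}^Nc_nW_n\to0 .
\]
In particular, $\ln Z_N-N\Phi$ converges in law to a Gaussian variable with mean $\alpha-s^2/2$ and variance $s^2$.
\item The spin-glass susceptibility converges:
\[
S_N:=\frac1N\sum_{i,j=1}^N\langle S_i^zS_j^z\rangle^2\to\chi_{\rm SG}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Y_\ell:=\sum_{n=2}^\ell c_nW_n$, evaluated at the couplings $\hat g_{ij}$, and $s_\ell^2:=\sum_{n=2}^\ell\tau_nc_n^2$. By Lemma~\ref{cyc}, $Y_\ell$ is asymptotically Gaussian with variance $s_\ell^2$. Its asymptotic mean is $0$ under $\PP$ and $s_\ell^2$ under the planted law. For $f_A(y):=\min\{\e^{y-s_\ell^2/2},A\}$ we have
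\[
\EE\big[(L_N-f_A(Y_\ell))^2\big]=\EE[L_N^2]-2\EE^*[f_A(Y_\ell)]+\EE[f_A(Y_\ell)^2].
\]
Let $N\to\infty$ and then $A\to\infty$. By Lemma~\ref{mom}(b) the right-hand side tends to $\e^{s^2}-\e^{s_\ell^2}$, which vanishes as $\ell\to\infty$. For the original couplings, the tail $\sum_{n>\ell}c_nW_n$ has variance at most $s^2-s_\ell^2$. Hence
\begin{equation}\label{LN}
\ln L_N-\sum_{n=2}^Nc_nW_n+\frac{s^2}2\to0
\end{equation}
in probability. By Lemma~\ref{mom}(a) and Theorem~\ref{local}, with probability tending to $1$ we have $\hat\cZ_N=\cZ_N(\cB)$ and $\cZ_N(\cB^c)\le\e^{-cN/2}\cZ_N(\cB)$. This proves (a).

(b) The last inequality shows that $S_N-\hat S_N\to0$ in probability. Let $\hat G$ be the matrix $(\langle X_{ij}\rangle_\cB)$ and put
\[
P:=\sum_{n=0}^\ell\theta^n\Tr(\rho^{n+1})P^{(n)},\qquad \chi_\ell:=\sum_{n=0}^\ell\theta^{2n}(\Tr\rho^{n+1})^2 .
\]
Lemma~\ref{cyc}(b) and the \textsc{Jensen} inequality give $\EE\big[L_N|N^{-1}\Tr\hat GP-\chi_\ell|\big]\to0$. By \eqref{LN} the sequence $1/L_N$ is tight, so $N^{-1}\Tr\hat GP\to\chi_\ell$ in probability. Lemma~\ref{cyc}(a) gives $N^{-1}\Tr P^2\to\chi_\ell$. Since $\Tr\hat G^2\ge2\Tr\hat GP-\Tr P^2$ and $\ell$ is arbitrary, $(\chi_{\rm SG}-\hat S_N)_+\to0$ in probability.

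The sequence $L_N^2$ is uniformly integrable, because its mean converges to the mean $\e^{s^2}$ of its limit in law. Thus $\EE[L_N^2(\chi_{\rm SG}-\hat S_N)_+]\to0$. By Lemma~\ref{mom}(b) also $\EE[L_N^2(\hat S_N-\chi_{\rm SG})]\to0$. Therefore $\EE[L_N^2|\hat S_N-\chi_{\rm SG}|]\to0$, and the tightness of $1/L_N$ completes the proof.
\end{proof}

\begin{corollary}[The quenched free energy up to order $1/N$]\label{gauss}
Let $g$ be Gaussian and $\beta v\chi<1$.
\begin{enumerate}
\item All moments of $\ln Z_N-N\Phi$ converge to those of its limit in law. In particular,
\[
-\beta\,\EE[f_N]=\Phi+\frac{\alpha-s^2/2}N+o(1/N),\qquad\operatorname{Var}(\ln Z_N)\to s^2 .
\]
\item If $\rho$ is the only global maximizer of $\phi$, then $\ln(Z_N/\EE[Z_N])$ converges in law to a Gaussian variable with mean $-s^2/2$ and variance $s^2$, and
\[
N\beta\,\big(\EE[f_N]-f_N^{\rm ann}\big)\to s^2/2 .
\]
This applies whenever $\beta v<\min\{\theta_c,\sqrt2\}$, and so for all $\beta v\le1$.
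\end{enumerate}
\end{corollary}

\begin{proof}
(a) We show that $E_N:=\ln Z_N-N\Phi$ has uniformly exponential tails. For the lower tail we use an argument of \textsc{Talagrand} \cite{Ta}. As a function of the vector of couplings, $E_N$ is convex, and $|\nabla E_N|^2\le\theta^2S_N/2$. By Theorem~\ref{main} there is $A$ such that the set $\{E_N\ge-A,\ |\nabla E_N|\le A\}$ has probability at least $1/2$ for large $N$. By convexity, $E_N\ge-A-At$ at all points within distance $t$ of this set. Gaussian isoperimetry gives $\PP\{E_N<-A-At\}\le\e^{-t^2/2}$.

For the upper tail, $\cZ_N(\cB)\e^{-N\phi(\rho)}$ has bounded mean by Lemma~\ref{mom}(a). The variable $\ln\cZ_N(\cB^c)-N\phi(\rho)$ has mean at most $-cN$ by Theorem~\ref{local}, and \textsc{Lipschitz} constant $\theta\sqrt{N/2}$. So it exceeds $t\ge0$ with probability at most $\e^{-2ct/\theta^2}$.

(b) The covering argument in Step 1 of the proof of Theorem~\ref{local}, with $\epsilon=\theta^2$, gives $\EE[\cZ_N(\cB^c)]\le\e^{N(\phi(\rho)-c)}$ for some $c>0$. Hence $\ln\EE[Z_N]=N\Phi+\alpha+o(1)$ by Lemma~\ref{mom}(a). For $\theta^2<2$, by \cite[Sect.~4]{LRRS}, the maximum of $\phi$ is attained and the equation $C=\Gamma(C)$ has only one solution.
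\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] For $b=0$ one has $\rho=1$ and $K=0$. The mean and variance become $\frac14\ln(1-\theta^2)-\kappa\theta^4/24$ and $-\frac12\big(\ln(1-\theta^2)+\theta^2\big)+\kappa\theta^4/8$, the classical values of \cite{ALR}.
\item[(ii)] Theorem~\ref{main} does not require the annealed free energy to be correct. We have $\phi(\rho)\le\theta^2\chi/2\le\theta/2$. On the other hand, for Gaussian $g$ the paths without flips give $\ln\EE[\cZ_N(\cS)]\ge(N-1)\theta^2/4-N\beta b$. So for fixed $b\ge2v$ and large $\beta$ the theorem applies, while $Z_N/\EE[Z_N]$ is exponentially small.
\item[(iii)] The variables $W_n$ do not depend on $(\beta,b,v)$. Hence the theorem also gives joint Gaussian convergence at finitely many parameter points, with covariances $\sum_n\tau_nc_nc_n'$.
\end{enumerate}
\end{remark}

\section{The boundary of the paramagnetic phase}

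It remains to show that the region $\beta v\chi<1$ is the natural one for Theorem~\ref{main}.

\begin{theorem}[On and beyond the critical line]\label{sharp}
\begin{enumerate}
\item If $\beta v\chi=1$, then $\ln Z_N-N\Phi\to-\infty$ in probability.
\item If $\beta v\chi>1$ and $g$ is Gaussian, then $\liminf_{N\to\infty}\EE[\langle S_1^zS_2^z\rangle^2]>0$. Thus $\EE[S_N]$ is of order $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Now $c_n\ge1$, so $s_\ell\to\infty$. Let $\mathcal A:=\{Y_\ell\le s_\ell^2/2\}$. By Lemma~\ref{cyc}, both $\PP(\mathcal A^c)$ and $\EE[L_N;\mathcal A]$ tend to $\PP\{z\ge s_\ell/2\}$. Since $\ell$ is arbitrary, $L_N\to0$ in probability. Lemma~\ref{mom}(a) and Theorem~\ref{local} give the claim.

(b) Suppose not. Then $\EE\langle\|R_N\|^2\rangle=\EE[S_N]/N\to0$ along a subsequence. By \eqref{tight} we may assume that the law of $Q_N$ under $\EE\langle\cdot\rangle$ converges to a measure $\pi$ with compact support.

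First we show that $D=\Gamma(D)$ on this support, by the cavity method. Let $Q^-$ and $R^-$ be $Q_N$ and $R_N$ without the term $i=1$. Replace the terms of $\theta U_N$ that contain $\sigma_1$ by
\[
\sqrt t\,\frac\theta{\sqrt N}\sum_{j\ge2}g_{1j}X_{1j}+(1-t)\frac{\theta^2}2(\sigma_1,Q^-\sigma_1).
\]
For a bounded function $\Psi$ of at most two replicas, integrate by parts in $\frac{\dd}{\dd t}\EE\langle\Psi\rangle_t$. The self-overlap terms cancel, and we get
\[
\Big|\frac{\dd}{\dd t}\EE\langle\Psi\rangle_t\Big|\le c\,\sup|\Psi|\;\EE\langle\|R^-\|\rangle_t .
\]
With $\Psi=\|R^-\|$, the \textsc{Gronwall} lemma shows that the right-hand side tends to $0$ uniformly in $t$. At $t=0$ the conditional law of $\sigma_1$ is $\nu_{Q^-}$. Take $\Psi=f(Q^-)\,(Y,\sigma_1\otimes\sigma_1-\Gamma(Q^-))$ with $Y\in\cS$ and $f$ bounded and \textsc{Lipschitz}. By symmetry between the sites we obtain $\int f(D)\,(Y,D-\Gamma(D))\,\pi(\dd D)=0$, as required.

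Next let $D$ maximize $(\Theta,\cdot)$ on the support of $\pi$. Fix an axis and an orthogonal operator $O$ on $L^2(]0,1/2[)$, and put $\Theta^O:=[\Theta_0,\Theta_0,\Theta_1^{1/2}O\Theta_1^{1/2}]$. Lemma~\ref{refl} gives $\langle\e^{x(\Theta^O,Q_N)}\rangle\le\langle\e^{x(\Theta,Q_N)}\rangle$ for all $x>0$. Average over the couplings, and let $N\to\infty$ and then $x\to\infty$. This yields $(\Theta^O,D)\le(\Theta,D)$. If $B$ is the cross block of $D$, this means
\[
(O-1,\Theta_1^{1/2}B\Theta_1^{1/2})\le0
\]
whenever $O-1$ has finite rank. Small rotations show that $\Theta_1^{1/2}B\Theta_1^{1/2}$ is symmetric, and reflections show that it is positive semidefinite. As $\Theta_1^{1/2}$ has dense range, $D$ is reflection positive. It is continuous, hence non-negative. By minimality $D\ge\rho$, so $x:=\int D\ge\chi$ and $D1=x$.

Finally, apply Lemma~\ref{SD} with $\vartheta=\theta$, $Y=0$, and $e=1$. Let $f$ be supported in a ball of radius $\eta$ around $D$, with $f(D)=1$. Divide by $\int f\,\dd\pi>0$, and let $N\to\infty$ and then $\eta\downarrow0$. We obtain $\theta^nx^{n+1}\le(n+1)x$ for all $n$. So $\theta\chi\le\theta x\le1$, a contradiction.
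\end{proof}

\section{Concluding remarks and open problems}

The three results of \cite{ALR} recalled in the introduction thus have counterparts for every transverse field, throughout the open paramagnetic phase. The annealed free energy has to be replaced by the value of $\phi$ at its local maximizer $\rho$. In \cite[Sect.~7]{LRRS} it was suggested that spin-glass order might be absent for all $\beta v<1/m$. Since $\theta_c<1/m$, Theorem~\ref{sharp}(b) excludes this for every $b>0$.

We have not determined the size of the fluctuations for $\beta v\chi\ge1$. On the critical line it is natural to expect a variance $\frac16\ln N$ to leading order, as found for $b=0$ in \cite{DH}. Moreover, our results hold at every positive temperature but are not uniform as $\beta\to\infty$. They therefore do not give the fluctuations of the ground-state energy.

\appendix
\section{Proof of the correlation inequalities}\label{app}

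Under $\nu$ the spins $\sigma(j/n)$, $0\le j<n$, form a ferromagnetic \textsc{Ising} ring. Replace $\sigma$ in the exponent of $\Lambda(C,h)$ by the step function with these values. The result is a finite ferromagnet whose additional pair couplings are $\theta^2$ times the integrals of $C$ over pairs of cells. The step functions converge in $L^2(\TT)$, and at each fixed time, almost surely. By dominated convergence it suffices to prove Lemma~\ref{corr} for finite ferromagnets. There the first two claims are the \textsc{Griffiths} inequalities.

The remaining claim is a variant of the \textsc{Simon--Lieb} inequality \cite{Si,Li}. We prove it by standard random-current arguments \cite{Ai,ABF}. Let each pair of sites be joined by a red edge with coupling $J^0\ge0$ and a blue edge with coupling $D\ge0$. Let $G^0$ and $G$ be the zero-field two-point functions of the red graph and of the full graph, and $Z^0$ and $Z$ their partition sums. A current $\mathbf n$ has weight $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$ and source set $\partial\mathbf n$.

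We use the switching lemma \cite[Lem.~2.2]{ADS}. Consider a sum of $w(\mathbf n^0)w(\mathbf n)$ times a function of $\mathbf n^0+\mathbf n$, with $\mathbf n^0$ on a subgraph. The lemma says that the sources $x,y$ may be moved from $\mathbf n^0$ to $\mathbf n$, by symmetric difference, if one inserts the indicator that $\mathbf n^0+\mathbf n$ connects $x$ and $y$ in the subgraph. For the red subgraph and $x\ne y$ it gives
\[
G_{xy}-G^0_{xy}=\frac1{Z^0Z}\sum_{\partial\mathbf n^0=\emptyset,\ \partial\mathbf n=\{x,y\}}w(\mathbf n^0)w(\mathbf n)\,1[x\not\leftrightarrow y\text{ in red}].
\]
On this event the red cluster of $x$ contains exactly one source of $\mathbf n$. So a blue edge $kl$ with $k$ in this cluster carries positive current. The indicator is thus at most $\sum_{k,l}\mathbf n^{\rm blue}_{kl}\,1[x\leftrightarrow k\text{ in red}]$. Remove one unit of current from that edge, which produces the factor $D_{kl}$ and leaves the red connections unchanged. Then switch the sources $x,k$. We obtain
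\begin{equation}\label{zero}
G\le G^0+G^0DG .
\end{equation}

Now add a non-negative field, represented by edges to a ghost site. By the switching lemma the covariance $\Gamma_{xy}$ is the normalized sum over pairs of currents with sources $\{x,y\}$ and $\emptyset$ in which $x$ is not connected to the ghost. Condition on the set $T$ of sites not connected to the ghost. The currents inside $T$ are those of the zero-field model on $T$. Hence $\Gamma_{xy}$ is the average of $G^T_{xy}$ over the law of $T$ for two sourceless currents. Here $G^T$ is the zero-field two-point function on $T$, extended by zero. In particular $\Gamma\ge0$.

By \eqref{zero} on $T$ and the \textsc{Griffiths} inequality, $G^T\le G^0+G^0DG^T$. Averaging over $T$ gives $\Gamma\le G^0+G^0D\Gamma$. Let the red couplings be those of the ring and of $\theta^2C'$, and the blue ones those of $\theta^2(C-C')$. The limit $n\to\infty$ is then \eqref{SL}.\qed

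\end{document}
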